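\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LL}{{\mathcal L}}

\title{Folded hyperk\"ahler metrics and solitons in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The question behind this paper is whether five-dimensional minimal supergravity has a supersymmetric soliton which does not come from the Gibbons--Hawking Ansatz. By a soliton we mean a smooth, stationary, asymptotically flat and globally hyperbolic solution without a horizon. Such spacetimes are supported by flux on 2-cycles \cite{GW} and are much studied as candidate black hole microstates. Each is built over a hyperk\"ahler 4-manifold, its {\it base}. A complete Riemannian base asymptotic to $\R^4$ is flat, so the base of a nontrivial soliton has to be {\it ambipolar}: it passes from positive-definite to negative-definite across a hypersurface, on which it is singular although the spacetime is not.

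The known examples, due to Bena and Warner \cite{BW} and Berglund, Gimon and Levi \cite{BGL}, all have a Gibbons--Hawking base. Breunh\"older and Lucietti \cite{BL}, and then Katona and Lucietti \cite{KL}, showed that this multi-centre form accounts for every soliton with an axial symmetry commuting with the supersymmetry. The search for other bases goes back to Bena, Bobev and Warner \cite{BBW}. They considered a circle action which rotates the complex structures and established regularity across the hypersurface, but obtained no asymptotically flat example. Niehoff and Reall \cite{NR} determined the general local structure of an ambipolar base and proved local existence from analytic data. The fluctuating solutions of \cite{BMTW} use additional vector multiplets and keep a Gibbons--Hawking base. As far as we know, the global question has remained open.

We shall show that the answer is yes. For every $n\ge 2$, and any $n$ sufficiently separated points in the plane, we construct a soliton on
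$$\R\times\big(\R^4\,\#\, n(S^2\times S^2)\big)$$
whose base has no triholomorphic Killing field at all. This is the content of Theorems \ref{main} and \ref{nosym}.

The difficulty is that the base degenerates along a hypersurface whose position is unknown, and there the Monge--Amp\`ere equation for a K\"ahler potential breaks down. We avoid it by an idea of Hitchin \cite{Hit}. He regards a hyperk\"ahler 4-manifold as a Higgs bundle over a Riemann surface, with a group of area-preserving diffeomorphisms as gauge group. The metric then {\it folds} where a Poisson bracket vanishes, but the gauge-theoretic equations are regular there. Hitchin's aim was an infinite-rank Teichm\"uller space, and Biquard \cite{Biq} has constructed deformations of his canonical example. We work over $\C$ with a circle-invariant Higgs field, and allow it to have poles over $n$ points. We solve for the Higgs field and let the fold fall where it will.

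For circle-invariant fields the equations reduce to the $SU(\infty)$-Toda equation, and the poles become line sources of the kind introduced by Gaiotto and Maldacena \cite{GM} in another context. (See \cite{CL} for other boundary value problems for this equation.) With one source the solution is an explicit three-centre metric, which serves as a building block and as a barrier. With several, we obtain the base from the maximum principle. The remaining supergravity fields satisfy three linear equations, again regular at the fold, and all that is left is a system of $2n$ cubic equations in $2n$ unknowns.

\section{Supergravity}

The bosonic fields of the theory are a Lorentzian metric $g$ and a closed 2-form $F$, subject to the Einstein--Maxwell equations with a Chern--Simons term. We use the following result of Gauntlett, Gutowski, Hull, Pakis and Reall \cite{GGHPR}.

Let $h$ be a hyperk\"ahler metric, oriented by its K\"ahler forms $\omega_1,\omega_2,\omega_3$, with Hodge star $\star$ and Laplacian $\Delta_h=\mathop{\rm tr}\nabla^2$. Suppose that a closed anti-self-dual 2-form $\Theta$, a positive function $Z$ and a 1-form $k$ satisfy
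\begin{equation}
\Delta_hZ=|\Theta|^2,\qquad dk-\star dk=3Z\Theta,
\label{bps}
\end{equation}
where $|\Theta|^2=\frac12\Theta_{ab}\Theta^{ab}$. Then
\begin{equation}
g=-Z^{-2}(dt+k)^2+Zh,\qquad F=\frac{\sqrt3}{2}\Big(d\big[Z^{-1}(dt+k)\big]-\Theta\Big)
\label{five}
\end{equation}
is a solution which locally admits Killing spinors. Conversely, every supersymmetric solution has this local form where its supersymmetric Killing field is timelike.

Changing the signs of $h,Z,t,k$ simultaneously does not affect (\ref{bps}) or (\ref{five}), so we may equally have $h$ and $Z$ both negative. Note also that
\begin{equation}
g^{-1}(dt,dt)=-Z^2+Z^{-1}|k|_h^2 .
\label{gtt}
\end{equation}

\section{Higgs bundles and folds}

In the picture of \cite{Hit}, a connection on a bundle of surfaces defines a closed 2-form $\omega_1$, and the Higgs field $\Phi$ defines $\omega_2+i\omega_3=d\Phi$. The Higgs bundle equations say that these forms are a hyperk\"ahler triple wherever the two real components of $\Phi$ have nonzero Poisson bracket.

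Take the coordinate $z=x_1+ix_2$ on $\C$ and a fibre with area form $dy\wedge d\tau$, where $\tau$ has period $4\pi$. The circle-invariant Higgs fields are
$$\Phi=2W\,dz,\qquad W=e^{(u+i\tau)/2},\qquad u=u(z,y).$$
With $\Delta=\partial_1^2+\partial_2^2$, the equations reduce to the Toda equation \cite{BF}
\begin{equation}
\Delta u+(e^u)_{yy}=0 .
\label{toda}
\end{equation}
Put $v=e^u$, $w=u_y$ and $\theta=d\tau+(\partial_2u)\,dx_1-(\partial_1u)\,dx_2$. Then
\begin{equation}
h=w\,(dy^2+v|dz|^2)+w^{-1}\theta^2,\qquad \omega_1=dy\wedge\theta+vw\,dx_1\wedge dx_2,
\label{base}
\end{equation}
and $z,W$ are holomorphic for the first complex structure. We write $\xi=\partial/\partial\tau$. The Poisson bracket is a multiple of $vw$, so the fold is the set $w=0$, whereas (\ref{toda}) is elliptic everywhere. The solution $v=y$ is flat $\R^4$, with coordinates $(z,2\sqrt y\,e^{i\tau/2})$.

The equations (\ref{bps}) can also be written so that they ignore the fold. Reductions of this type appear in \cite{BBW,BNW}, and we derive the form that we need. Define
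$$\LL_0=\Delta+v\,\partial_y^2,\qquad \LL_1=\Delta+\partial_y\circ v\,\partial_y,\qquad \LL_2=\Delta+\partial_y^2\circ v,$$
so that $\partial_y\LL_0=\LL_1\partial_y$, $\partial_y\LL_1=\LL_2\partial_y$ and $\LL_1=vw\,\Delta_h$ on invariant functions. The system is
\begin{equation}
\LL_2K=0,\qquad \LL_1L=(vK^2)_y,\qquad \LL_0M=\tfrac12vK(3L_y-K^2).
\label{lin}
\end{equation}
Let $*$ be the Hodge star of $dy^2+v|dz|^2$, with orientation $dx_1\wedge dx_2\wedge dy$. From $K,L,M$ we form
\begin{equation}
\beta=K/w,\qquad Z=w\beta^2+L,\qquad \mu=w\beta^3+\tfrac32\beta L+M,
\label{fields}
\end{equation}
\begin{equation}
\Theta=d\beta\wedge\theta-w*d\beta,\qquad \Omega=d\mu\wedge\theta+w*(d\mu-3Z\,d\beta).
\label{forms}
\end{equation}
We also need the three polynomials
$$N=wZ=K^2+wL,\qquad J=w^2\mu=K^3+\tfrac32wKL+w^2M,\qquad I=(N^3-J^2)/w^2 .$$

\begin{prp}\label{local}
Where $w\ne0$, the system {\rm(\ref{lin})} holds if and only if $\Theta$ and $\Omega$ are closed and $\Delta_hZ=|\Theta|^2$. In that case any primitive $k$ of $\Omega$ satisfies {\rm(\ref{bps})}.

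If $K,L,M$ are smooth across $w=0$, then so is $\Omega-d(\mu\theta)$. If moreover $N>0$, and $k=\mu\theta+\alpha$ with $\alpha$ a smooth 1-form in the variables $(z,y)$, then $g$ is a smooth Lorentzian metric and $F$ is smooth across $w=0$.
\end{prp}

\begin{prf}
We have $d\theta=*(dw+w^2dy)$, and $\star(\sigma\wedge\theta)=w*\sigma$ for any 1-form $\sigma$ in $(z,y)$. So $\Theta$ is anti-self-dual and $\Omega-\star\Omega=3Z\Theta$. In fact (\ref{forms}) gives the only forms with these properties for which $i_\xi\Theta=-d\beta$ and $i_\xi\Omega=-d\mu$.

Now
\begin{equation}
\Theta-d(\beta\theta)=-*(dK+wK\,dy),
\label{theta}
\end{equation}
which is closed exactly when $\LL_1K=-(vwK)_y$, that is, when $\LL_2K=0$. The function $w$ satisfies the same equation. Since $|\Theta|^2$ is twice the square norm of $d\beta$ in the 3-dimensional metric,
$$\LL_1(w\beta^2)=vw|\Theta|^2+2\beta\LL_1K-\beta^2\LL_1w=vw|\Theta|^2-(vK^2)_y ,$$
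which gives the second equation. Next,
\begin{equation}
\Omega-d(\mu\theta)=*\Big(w\,dM-M\,dw+\tfrac32(K\,dL-L\,dK)-J\,dy\Big).
\label{alpha}
\end{equation}
Using the first two equations, the exterior derivative of this is
$$w\big(\LL_0M-\tfrac12vK(3L_y-K^2)\big)\,dx_1\wedge dx_2\wedge dy .$$

For the last statement, substitution gives
$$g=N^{-2}\big(-w^2(dt+\alpha)^2-2J(dt+\alpha)\,\theta+I\theta^2\big)+N(dy^2+v|dz|^2),$$
and the first part has determinant $-1/N$. Finally
$$Z^{-1}(dt+k)-\beta\theta=\frac wN(dt+\alpha)+\frac{KL+2wM}{2N}\,\theta ,$$
and together with (\ref{theta}) this shows that $F$ is smooth.
\end{prf}

\begin{rmk}
A convenient check on (\ref{lin}) is to take a one-parameter family of solutions of $\Delta\Psi+e^{\Psi_{yy}}=0$, with $u=\Psi_{yy}$. Then $K=\dot\Psi_{yy}$, $L=-\ddot\Psi_y$ and $M=\frac12\dddot\Psi$ solve the system. Tyukov, Walker and Warner \cite{TWW} observed, in the Gibbons--Hawking case, that $Z$ arises by differentiating with respect to K\"ahler moduli.
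\end{rmk}

\section{Three centres}

\subsection{The Gibbons--Hawking form}

We need one particular known soliton, together with a proof that it is causal. Use cylindrical coordinates $(\rho,\phi,\eta)$ on $\R^3$, and put charges $(q_1,q_2,q_3)=(1,1,-1)$ on the axis at heights $(\eta_1,\eta_2,\eta_3)=(0,\epsilon,1)$. Let $r_i,\vartheta_i$ be polar coordinates about the $i$th centre, and let $r_{ij}=|\eta_i-\eta_j|$. The base is
$$H\,d{\mathbf x}^2+H^{-1}\hat\theta^2,\qquad H=\sum\frac{q_i}{r_i},\qquad \hat\theta=d\psi+\sum q_i\cos\vartheta_i\,d\phi .$$
It lives on $X_0=\R^4\#(S^2\times S^2)$.

The formulae of the last section hold for this metric with $w$ replaced by $H$, the 3-metric by the flat one, and the terms in $dy$ omitted from (\ref{theta}) and (\ref{alpha}). The system (\ref{lin}) becomes the condition that the functions are harmonic \cite{GGHPR}. We mark these quantities with a hat, and take
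$$\hat K=\sum\frac{q_ic_i}{r_i},\qquad \hat L=1-\sum\frac{q_ic_i^2}{r_i},\qquad \hat M=\frac12\sum q_i\Big(\frac{c_i^3}{r_i}-3c_i\Big).$$
Adding the same constant to all the $c_i$ does not change $\Theta,Z,\hat\mu$ or $\Omega$. The fields $\Theta,Z,\Omega$ are smooth at the centres, where $\hat\mu$ takes the values
$$\hat\mu_i=\frac12\sum_{j\ne i}q_j(c_j-c_i)\Big(\frac{(c_j-c_i)^2}{r_{ij}}-3\Big),\qquad \hat\mu_1+\hat\mu_2=\hat\mu_3 .$$
When these vanish (the {\it bubble equations}), $k=\hat\mu\hat\theta+\hat\alpha$ is smooth off the fold, with
\begin{equation}
\hat\alpha=\sum_{i<j}q_iq_j(c_j-c_i)^3\,\frac{\big(r_{ij}^2-(r_i-r_j)^2\big)(r_i+r_j-r_{ij})}{4r_{ij}^2\,r_ir_j}\,d\phi .
\label{dipole}
\end{equation}
All of this is standard \cite{BW,BGL,BL}. The $(i,j)$ term of (\ref{dipole}) has Euclidean norm at most $|c_j-c_i|^3/r_{ij}^2$.

\begin{prp}\label{block}
For small $\epsilon>0$ the map $(c_2-c_1,c_3-c_1)\mapsto(\hat\mu_1,\hat\mu_2)$ has a nondegenerate zero at which $g$ is a Lorentzian metric on $\R\times X_0$ and $dt$ is everywhere timelike.
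\end{prp}

\begin{prf}
\noindent 1. Put $(c_1,c_2,c_3)=(0,\epsilon d,\sqrt3+\epsilon e)$. Then
$$2\hat\mu_1/\epsilon=-3d-6e+O(\epsilon),\qquad 2\hat\mu_2/\epsilon=9d-6e-3\sqrt3+O(\epsilon),$$
and the implicit function theorem gives a nondegenerate zero with $d,e$ bounded.

\noindent 2. Consider the limit $\epsilon=0$, where the first two centres coincide. One computes
$$r_1r_3\hat N=2r_3-r_1+6,$$
$$r_1^2r_3^2\,\hat I=r_1r_3(2r_3-r_1+18)+108r_1-27(1+r_1-r_3)^2,$$
$$r_1^2r_3^2\,|\hat\alpha|^2=27\big(1-(r_1-r_3)^2\big)\,\frac{r_1+r_3-1}{r_1+r_3+1}.$$
The triangle inequality gives $r_1\le r_3+1$ and $1+r_1-r_3\le2r_1$. Hence $\hat N>0$ and
$$\hat I-|\hat\alpha|^2\ge\frac{2r_3-r_1+18}{r_1r_3}>0 .$$
By (\ref{gtt}), $g^{-1}(dt,dt)=-(\hat I-|\hat\alpha|^2)/\hat N$ is negative. At the third centre $Z=-5$ and $k=0$, so the same conclusions hold there. For fixed $\delta>0$ the solutions converge to this one on $r_1\ge\delta$, smoothly in five dimensions and uniformly at infinity. This settles that region for small $\epsilon$.

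\noindent 3. On $r_1\le\delta$, let $i\in\{1,2\}$ label the nearer centre, and shift the constants so that $c_i=0$. The other of the two centres is at distance at least $\epsilon/2$, and its constant is $O(\epsilon)$. So $\hat K$ is bounded and $\hat L=4+O(\delta+\epsilon)$. The function $\hat M$ has bounded gradient and takes the value $\hat\mu_i=0$ at the centre. Since $H$ is comparable to $1/r_i$, we get $\hat\mu=O(r_i)$ and $Z=4+O(\delta+\epsilon)$. By (\ref{dipole}), $\hat\alpha$ is bounded. Thus
$$|k|^2=H\hat\mu^2+|\hat\alpha|^2/H=O(\delta),$$
and (\ref{gtt}) is negative if $\delta$ is small.
\end{prf}

We fix such an $\epsilon$ from now on, and call the result the {\it model}.

\subsection{The Toda form}

The Killing field $\xi=\frac12(\partial_\phi+\partial_\psi)$ rotates the complex structures, and Ward's transformation \cite{Ward} puts the model in the form (\ref{base}). With $s_i=\frac12(r_i+\eta-\eta_i)$ it reads
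\begin{equation}
y=s_1+s_2-s_3,\qquad v=\frac{s_1s_2}{s_3},\qquad |z|^2=\frac{\rho^2}{v},
\label{ward}
\end{equation}
with $\tau=\phi+\psi$ and $2\arg z=\phi-\psi$. Put
$$A=\hat\theta(\xi)=\tfrac12\sum q_i(1+\cos\vartheta_i),\qquad B=A^2+\tfrac14\rho^2H^2 .$$
The ordering of the centres makes $A$ positive except on the half-axis $\eta\le0$. Since
$$dy=A\,d\eta+\tfrac12\rho H\,d\rho,\qquad d\log|z|^2=2A\,d\rho/\rho-H\,d\eta,$$
the map $(\rho,\eta)\mapsto(|z|,y)$ is a local diffeomorphism, and inspection of the boundary shows that it takes the half-plane bijectively to the quadrant. We write $u_0(z,y)$ for the resulting solution of (\ref{toda}). It satisfies
\begin{equation}
w=H/B,\qquad 2+x_1\partial_1u_0+x_2\partial_2u_0=2A/B .
\label{scale}
\end{equation}
The function $2A/B$ lies between two positive constants. Indeed it is continuous and positive away from the second and third centres and tends to $2$ at infinity, while near those centres $A$ stays close to the interval $[1,2]$ and $\rho H$ is bounded.

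Let $f_0=u_0-\log y$. From $v-y=(s_1-s_3)(s_2-s_3)/s_3$ we find that $f_0>0$, and that $f_0=O\big((|z|^2+4y)^{-2}\big)$ at infinity.

The orbit space is the half-space $y\ge0$, and it has three kinds of special point.

\begin{itemize}
\item The {\it floor} $y=0$ is a plane of fixed points. Here $u-\log y$ is smooth in $(z,y)$, and $(z,2\sqrt y\,e^{i\tau/2})$ are coordinates on $X_0$.
\item The {\it segment} $\{0\}\times[a,b]$, with $a=\epsilon$ and $b=2-\epsilon$, is a sphere with stabilizer ${\mathbf Z}_2$ along which $W$ has a pole. Over its interior we put $z=\tilde z^2$, $\tilde u=u+\log|2\tilde z|^2$ and $\tilde\tau=\tau+2\arg\tilde z$. All the equations of Section 3 keep their form, $\tilde u$ is smooth, and $(\tilde z,y,\tilde\tau)$ are local coordinates on $X_0$.
\item The ends of the segment are isolated fixed points, the {\it nuts}. The metric is positive-definite at the lower one and negative-definite at the upper one. At each, $\zeta_1=zW^2$ and $\zeta_2=1/W$ are holomorphic coordinates, with $\omega_2+i\omega_3=2\,d\zeta_1\wedge d\zeta_2$.
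\end{itemize}

Now take arbitrary constants $c_i$. The functions $\beta$ and $\mu$ of (\ref{forms}), normalized to vanish on the floor, are
$$\beta=A\hat K/H-\tfrac12\sum q_ic_i(1+\cos\vartheta_i),\qquad \mu=A\hat\mu+\hat\alpha(\xi).$$
Here $\hat\alpha$ is the solution of (\ref{alpha}) which is a multiple of $d\phi$ and vanishes on the lower half-axis. The corresponding functions are
$$K=w\beta,\qquad L=Z-w\beta^2,\qquad M=\mu-\tfrac32Z\beta+\tfrac12w\beta^3 .$$
They are smooth across the fold, since on substituting $w=H/A^2+O(H^3)$ the poles in $H$ cancel. At infinity $L\to1$ and $M/y\to0$. If we normalize by $\sum q_ic_i=0$, then $K=G_y$ for the harmonic function
\begin{equation}
G=\sum q_ic_i\log s_i .
\label{prepot}
\end{equation}

At the lower and upper nuts, $\beta$ takes the values $c_2-c_1$ and $2c_3-c_1-c_2$, and $\mu$ takes the values $\hat\mu_2-\hat\mu_1$ and $\hat\mu_3$. So Proposition \ref{block} says that {\it the map from the two nut values of $\beta$ to the two nut values of $\mu$ has a nondegenerate zero at the model.}

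\section{The base}

Fix $n\ge2$ and points $z_1,\dots,z_n\in\C$, and let $\Lambda$ be the least distance between them. Put
$$\Gamma_j=\{z_j\}\times[a,b],\qquad u_j(z,y)=u_0(z-z_j,y),\qquad f_j=u_j-\log y,$$
$$R_j=(|z-z_j|^2+4y)^{1/2},\qquad R=\min_jR_j .$$
The notation $O(R^{-\nu})$ will refer to the region $R\ge R_0$, for a large fixed $R_0$. It includes the corresponding bounds on derivatives, with $\partial_1,\partial_2$ costing $R^{-1}$ and $\partial_y$ costing $R^{-2}$. Unless we say otherwise, constants depend on $n$ but not on the points.

\begin{prp}\label{exist}
If $\Lambda$ is large, there is a solution $u$ of {\rm(\ref{toda})} on $\{y>0\}\setminus\bigcup\Gamma_j$ with $f=u-\log y=O(R^{-3})$ and the following properties.

The three kinds of chart above, with $z-z_j$ in place of $z$, make its total space into a smooth manifold $X=\R^4\#n(S^2\times S^2)$ with a circle action. The metric $h$ is smooth and definite near the fixed points. As $\Lambda\to\infty$, the solution converges smoothly in these charts to the model on each set $R_j\le{\rm const}$.
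\end{prp}

\begin{prf}
\noindent 1. If we write $y=|{\mathbf y}|^2/4$ with ${\mathbf y}\in\R^4$, the equation becomes
\begin{equation}
\Delta f+\Delta_{\mathbf y}e^f=0
\label{six}
\end{equation}
on $\R^6$, where $R_j$ is a Euclidean distance. The function $\sum R_j^{-3}$ is a supersolution for large $R$, because its Laplacian is $-3\sum R_j^{-5}$ and the nonlinear terms are $O(R^{-8})$.

The rescaled functions
$$f_j^\lambda(z,y)=f_0(\lambda(z-z_j),y)+2\log\lambda$$
are exact solutions with the same segment as $f_j$. By (\ref{scale}), for $\lambda>1$ we have
\begin{equation}
C^{-1}\log\lambda\le f_j^\lambda-f_j\le C\log\lambda .
\label{mono}
\end{equation}

Given a large $T$, define $\lambda$ by $2\log\lambda=T^{-3}/2$. Recall that $0<f_j=O(R_j^{-4})$. If $\Lambda$ is large compared with $T$, it follows that $f_j^\lambda<\sum R_i^{-3}$ on $R_j=T$, and that the reverse inequality holds on $R_j=2T$. So we obtain a locally Lipschitz supersolution $\bar f$ by taking $f_j^\lambda$ on $R_j\le T$, the function $\sum R_i^{-3}$ on $R\ge2T$, and the minimum of the two in between. By (\ref{mono}), $\sum f_i\le\bar f$ for large $\Lambda$.

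\noindent 2. Exhaust $\{y>0\}\setminus\bigcup\Gamma_j$ by smooth relatively compact domains, and solve the Dirichlet problem on each with boundary values $f=\sum f_i$. In terms of $v$ the equation is
$$\mathop{\rm div}\big(\mathop{\rm diag}(v^{-1},v^{-1},1)\nabla v\big)=0 .$$
Its solutions lie between the extremes of their boundary values, so it is uniformly elliptic and the standard existence theory applies \cite{GT}. The comparison principle \cite[Theorem 10.7]{GT}, whose proof is unchanged for Lipschitz supersolutions, gives
$$\max_jf_j\le f\le\bar f .$$
By interior estimates a subsequence converges to a solution with the same bounds, for every admissible $T$.

One fixed value of $T$, with interior estimates for (\ref{six}), gives $f=O(R^{-3})$. Letting $T$ grow with $\Lambda$ shows that $u-u_j\to0$ uniformly on $R_j\le{\rm const}$.

\noindent 3. Near the floor $f$ is a bounded solution of (\ref{six}) off a set of codimension four. Near an interior point of a segment, $\tilde u$ is a bounded solution of (\ref{toda}) off a line. These sets have zero capacity, so they are removable. The De Giorgi--Nash and Schauder estimates then give smoothness and smooth convergence in both kinds of chart. In particular (\ref{base}) is smooth and positive-definite near the floor.

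\noindent 4. Near a nut, let $r$ denote distance from it in the model, and put $\delta=u-u_j$. The equation is invariant under the scaling in which $z-z_j$, the height relative to the nut, and $v$ have weights $3$, $2$ and $-2$. Rescaling an annulus $r\sim r_0$ to unit size, the model converges as $r_0\to0$ to a flat solution, on which $w$ does not vanish. Interior estimates on these annuli give
$$\sup\,r^m|\nabla^m\delta|\to0\qquad\hbox{as }\Lambda\to\infty$$
for each $m$. Hence $h$ is uniformly close to the model metric on a punctured ball.

The new holomorphic functions are $e^\delta\zeta_1$ and $e^{-\delta/2}\zeta_2$, where $\zeta_1,\zeta_2$ are those of the model. This is a $C^1$-small perturbation of the identity, so they are coordinates on a punctured ball. In these coordinates $\pm\omega_1$ is a K\"ahler form with bounded, uniformly positive coefficients and constant determinant. Being bounded, it is closed as a current across the origin. So it has a plurisubharmonic potential with bounded Laplacian, solving a complex Monge--Amp\`ere equation with constant right hand side. By Wang's theorem \cite{Wang} such a function is $C^{2,\alpha}$, with interior estimates, and it is then smooth. The estimates are uniform in $\Lambda$, which gives smooth convergence.

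The manifold $X$ is thus $\R^4$ with $n$ balls replaced by copies of the core of $X_0$.
\end{prf}

\section{The linear equations}

We next solve (\ref{lin}) on this base. Define
$$\LL_0'U=y^{-1}\LL_0(yU)=\Delta U+vU_{yy}+2e^fU_y .$$
For large $R$, the operators $\LL_1$ and $\LL'_0$ are small perturbations of the Laplacians on $\R^4$ and $\R^6$ respectively, and they are elliptic up to the floor in those variables.

Call $S$ a {\it source} if it vanishes near the nuts and is smooth elsewhere on $X$, except that along $\Gamma_j$ we only ask $|z-z_j|S$ to be smooth. This is the factor by which the operators change in the coordinate $\tilde z$.

\begin{lem}\label{solve}
Let $({\mathcal A},\nu)$ be $(\LL_1,1)$ or $(\LL_0',3)$, and let $S=O(R^{-\nu-2})$ be a source. For large $\Lambda$ the equation ${\mathcal A}U=S$ has a unique bounded solution tending to zero at infinity. It is smooth away from the nuts and is $O(R^{-\nu})$, with bounds independent of $\Lambda$ if those on $S$ are.

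For $\LL_1$, the function $U$ is also smooth at the nuts. For $\LL_0'$, both $yU$ and the 2-form $(1+\star)(d(yU)\wedge\theta)$ are smooth at the nuts.
\end{lem}

\begin{prf}
\noindent 1. Solve with zero boundary values on the domains of the previous exhaustion, and let $m=\sup|U|$. On $R\ge R_0$ we have ${\mathcal A}\sum R_j^{-\nu}\le-\frac12\sum R_j^{-\nu-2}$, so there
$$|U|\le(mR_0^\nu+C)\sum R_j^{-\nu}.$$
For large $\Lambda$ this gives $|U|\le m/2+C$ on $R\ge4R_0$.

On $R_j\le4R_0$ we have $|S|\le C/|z-z_j|$, while ${\mathcal A}|z-z_j|=1/|z-z_j|$. So $\pm U+C|z-z_j|$ obeys the maximum principle, and $|U|\le m/2+C$ here too. Thus $m\le C$, and we may pass to a limit. The floor and the open segments are removable for bounded solutions, and for $\LL_1=vw\Delta_h$ so are the nuts. Uniqueness for $\LL_1$ now follows from the maximum principle.

\noindent 2. For $\LL_0'$, put $\mu'=yU$ and $\Omega'=(1+\star)(d\mu'\wedge\theta)$. Near a nut $\LL_0\mu'=0$, so $\Omega'$ is closed by (\ref{alpha}) with $K=L=0$. Write $\Omega'=\sum a_i\omega_i$. Since it is closed and self-dual, the $a_i$ are harmonic.

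Interior estimates on annuli give $|d\mu'|=O(r^{-1})$, and $|\theta|=O(r^{-1})$, so $a_i=O(r^{-2})$. Each $a_i$ is therefore a constant multiple $b_i$ of the Green's function, plus a smooth function. The leading term of $d\Omega'$ is then a multiple of $d(r^{-2})\wedge\sum b_i\omega_i$, which forces $b_i=0$. So $\Omega'$ is smooth, and so is $\mu'$ because $d\mu'=-i_\xi\Omega'$.

\noindent 3. Suppose finally that $S=0$. Then $\mu'_y$ is bounded, since near a nut it equals $a_1$. It satisfies $\LL_1\mu'_y=0$ and tends to zero at infinity, so it vanishes. As $\mu'=0$ on the floor, $U=0$.
\end{prf}

\begin{prp}\label{fluxes}
Let $\Lambda$ be large, and assign a real number $\beta_p$ to each of the $2n$ nuts $p$. There is a solution of {\rm(\ref{lin})}, smooth on $X$ away from the nuts, such that:
\begin{enumerate}
\item[\rm(i)] $\Theta,Z,\Omega,\beta,\mu$ are smooth near all the fixed points, with $\beta(p)=\beta_p$, and $\beta=\mu=0$ on the floor;
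\item[\rm(ii)] $\Theta$ and $\Omega$ are $O(R^{-3})$, and $Z-1=O(R^{-1})$;
\item[\rm(iii)] the solution depends polynomially on the $\beta_p$, with degree at most three;
\item[\rm(iv)] as $\Lambda\to\infty$ it converges smoothly, on $R_j\le{\rm const}$, to the three-centre solution with the same two nut values of $\beta$. Near the nuts this refers to the fields in {\rm(i)}.
\end{enumerate}
\end{prp}

\begin{prf}
\noindent 1. Following \cite{TWW}, we obtain $K$ from a harmonic function with logarithmic singularities along holomorphic curves. Let $p,p'$ be the lower and upper ends of $\Gamma_j$. Choose a smooth function $\gamma_j(y)$ which equals $\beta_p$ near and below $a$, and equals $\beta_{p'}$ near and above $b$. Take compactly supported cut-off functions $\chi_j,\chi_j'$, where $\chi_j=1$ near $\Gamma_j$ and has support in $y>0$, and $\chi_j'=1$ near $\{z_j\}\times[0,b]$. Put
$$G_0=\sum_j\Big(\chi_j\gamma_j\,u+\chi_j'\,(\gamma_j-\beta_{p'})\log|z-z_j|\Big).$$

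Both $u$ and $\log|z-z_j|$ are annihilated by $\LL_1$, and their sum is smooth along the open segment. So near a nut $G_0$ is harmonic, and elsewhere it is locally a smooth function plus a constant multiple of $\log|z-z_j|$. Hence $\LL_1G_0$ is a source. Solve $\LL_1U=-\LL_1G_0$, and set $G=G_0+U$ and $K=G_y$. Then $\LL_2K=0$, and $K$ is smooth away from the nuts and is $O(R^{-3})$.

Near a nut $p$ we have $\beta=\beta_p+h(dy,dU)$, which is smooth and equals $\beta_p$ at $p$. There $\Theta$ is a constant multiple of $i\partial\bar\partial U$, because both forms are anti-self-dual and have proportional contractions with $\xi$. So $\Theta$ is smooth at $p$.

\noindent 2. On a small fixed ball about each nut, solve the Dirichlet problem for $\Delta_hZ_p=|\Theta|^2$, and put $L_p=Z_p-w\beta^2$. This solves the second equation of (\ref{lin}) near $p$. With cut-off functions $\chi_p$ supported in these balls, we set
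$$L=1+\sum\chi_pL_p+U .$$
The equation for $U$ has a source which is $O(R^{-6})$, so Lemma \ref{solve} applies. Near $p$ we have $Z=1+Z_p+U$, which is smooth.

\noindent 3. On the same balls, solve $dk_p-\star dk_p=3Z\Theta$. For this take $k_p=d^*\sigma$ with $\sigma$ anti-self-dual, which gives a Dirichlet problem for the Hodge Laplacian on $\sigma$. The solution is invariant by uniqueness. By Proposition \ref{local},
$$M_p=k_p(\xi)-w\beta^3-\tfrac32\beta L$$
solves the third equation of (\ref{lin}) near $p$. We set $M=\sum\chi_pM_p+yU$. The equation for $U$ is $\LL_0'U=S$, where $S=O(R^{-6})$ is a source. Near $p$,
$$\mu=k_p(\xi)+yU,\qquad \Omega=dk_p+(1+\star)(d(yU)\wedge\theta),$$
and both are smooth by the lemma.

\noindent 4. Near the floor $\beta/y$ and $\mu/y$ are smooth, and for large $R$ they are $O(R^{-3})$. The forms $y\theta$ and $dy\wedge\theta$ are smooth on $X$ near the floor. With (\ref{forms}), this completes (i) and gives (ii). Each step is linear in its source, which gives (iii).

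All the estimates are uniform in $\Lambda$. So any sequence with $\Lambda\to\infty$ has a subsequence converging smoothly to a solution on the model base. Convergence at the nuts follows from convergence on a surrounding annulus, since $U$ in the first two steps, and the functions $a_i$ in the third, are harmonic there.

It remains to identify the limit. By (\ref{ward}), the function (\ref{prepot}) differs from $G_0$ by a bounded function tending to zero at infinity. The three-centre fields $Z$ and $\mu$ are bounded at the nuts, and $L\to1$, $M/y\to0$. The uniqueness in Lemma \ref{solve}, which applies equally to the model, now identifies $G$, $L$ and $M$ in turn.
\end{prf}

\section{Solitons}

So far $\Omega$ is closed but need not be exact. The obstruction consists of the $2n$ numbers $\mu(p)$, and we have $2n$ parameters with which to remove it.

\begin{thm}\label{main}
For each $n\ge2$ there is a $\Lambda_0$ with the following property. For any points $z_1,\dots,z_n\in\C$ at mutual distance at least $\Lambda_0$, five-dimensional minimal supergravity has a smooth, stationary, supersymmetric solution on $\R\times(\R^4\#n(S^2\times S^2))$ whose base is that of Proposition {\rm\ref{exist}}. The solution is asymptotically flat, and the level sets of $t$ are spacelike Cauchy hypersurfaces.
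\end{thm}

\begin{prf}
\noindent 1. By Proposition \ref{fluxes}, the map $(\beta_p)\mapsto(\mu(p))$ is a cubic polynomial map $\R^{2n}\to\R^{2n}$. As $\Lambda\to\infty$ it converges to the product of $n$ copies of the three-centre map, which has a nondegenerate zero at the model. So for large $\Lambda$ it has a zero, converging to that one. We take these values of $\beta_p$. Then $\mu$ vanishes at every fixed point, and near each segment the fields converge to those of the model.

\noindent 2. Call an invariant 1-form $k$ a {\it potential} if $dk=\Omega$ and $k(\xi)=\mu$, with $k$ smooth off the fold and $k-\mu\theta$ smooth across it.

Potentials exist locally. Away from the fixed points this follows from (\ref{alpha}) and the Poincar\'e lemma. Near a fixed point any invariant primitive of $\Omega$ will do, because $k(\xi)-\mu$ is constant and vanishes at that point. Two local potentials differ by the differential of an invariant function. So the obstruction to patching them lies in the second real cohomology of the orbit space.

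Fix a large $T$. The orbit space of $\{R_j\le T\}$ is contractible, so there is a potential $k_j'$ on this set. We can carry out the patching with a fixed finite cover, starting from local potentials which converge to the restrictions of the model's 1-form $k_j$. The corrections then tend to zero, and $k_j'\to k_j$ as $\Lambda\to\infty$.

\noindent 3. We need a global potential which is small between the segments. Identify the region $R\ge R_0/2$ with a subset of $\R^4$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1/2]$ and supported in $[0,1)$, and put $k'=\sum\chi(R_j/T)\,k_j'$.

Then $\Omega-dk'$ is a closed invariant form on $\R^4$ supported in $R\ge T/2$. Since $k_j=O(R_j^{-3})$, it is bounded by $CR^{-3}$, with $C$ independent of $T$ once $\Lambda$ is large. Its Coulomb primitive $k''$ is obtained by convolution with a kernel homogeneous of degree $-3$. This is invariant, satisfies $|k''|\le CT^{-2}$, and decays like $R^{-2}$ at infinity.

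On $R_j<T/2$ we have $k''=d\psi_j$ for an invariant function $\psi_j$ vanishing at $R_j=0$. After subtracting $\sum d\big(\chi(R_j/R_0)\psi_j\big)$, we may assume that $k''$ vanishes on $R\le R_0/2$ and obeys the same bound. Then $k=k'+k''$ is a potential on all of $X$.

\noindent 4. Choose $R_0$ large, then $T$, then $\Lambda$. On $R\ge R_0/2$ the metric $h$ is close to the flat one, $Z$ is close to $1$ and $k$ is small. So $g$ is Lorentzian there and (\ref{gtt}) is negative.

On each compact set $R_j\le R_0/2$, the fields converge to those of the model. The conditions that $N>0$ away from the fixed points, that $Zh$ is positive-definite near them, and that $dt$ is timelike are all open. They hold for the model by Proposition \ref{block}, and so they hold here. By Proposition \ref{local}, $(g,F)$ is smooth on $\R\times X$. The field equations hold off the fold, and hence everywhere by continuity.

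\noindent 5. Now fix the points $z_j$. Since $Z-1=O(R^{-1})$ and $\Delta_hZ=O(R^{-6})$, we have in fact $Z-1=O(R^{-2})$. Thus $g$ differs from the Minkowski metric by $O(R^{-2})$, and $F=O(R^{-3})$.

The metric is independent of $t$ and $dt$ is timelike. So causal curves, parametrized by $t$, have bounded speed in a complete Riemannian metric on $X$. Each level set of $t$ is therefore a Cauchy hypersurface.

Finally, the fields solve elliptic equations with analytic coefficients, and $k$ can be made analytic near any point by a local change of $t$. So $(g,F)$ is analytic in suitable local coordinates. The manifold is simply connected and spin, and Killing spinors are the parallel sections of an analytic connection. Those which exist in the asymptotic region therefore extend over the whole spacetime.
\end{prf}

\section{Symmetry}

A hyperk\"ahler metric has the Gibbons--Hawking form precisely when it has a nonzero triholomorphic Killing field. It remains to see that our bases do not.

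\begin{thm}\label{nosym}
For $n\ge2$ and $\Lambda$ large, the base in Theorem {\rm\ref{main}} has no nonzero triholomorphic Killing field, even on a neighbourhood of infinity. In particular it is not a Gibbons--Hawking space.
\end{thm}

\begin{prf}
\noindent 1. The curvature of $h$ is $O(R^{-5})$. It does not vanish on any open subset of the end, because $h$ is analytic on the connected region $R>R_0$ and is close to the model, which is not flat, on part of that region.

A Killing field $Y$ on the end satisfies $\nabla^2Y={\rm Rm}*Y$. Integrating this along rays shows in the usual way that $Y$ is asymptotic to a Euclidean Killing field, which determines it \cite{BC}. This limit cannot be a nonzero translation, for the flow would then carry an open set to infinity while preserving the norm of the curvature.

So the Killing fields embed in $\mathfrak{so}(4)$, and the triholomorphic ones form a subalgebra of $\mathfrak{su}(2)$. If this subalgebra is nonzero it has odd dimension. Our circle acts on it, and so fixes a nonzero element $Y$.

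\noindent 2. This $Y$ is holomorphic and commutes with $\xi$. Hence $Y(z)=\sigma(z)$ for a holomorphic function $\sigma$, which is entire because every value of $z$ occurs in the end.

Moreover $Y$ preserves $i_\xi(\omega_2+i\omega_3)$, a multiple of the Higgs field $W\,dz$. So $Y(W)=-\sigma'W$. It also preserves the moment map $y$, since $Y(y)$ is constant and $Y$ is tangent to the floor. Applying $Y$ to $u=\log|W|^2$ gives
\begin{equation}
\mathop{\rm Re}\,(\sigma u_z+\sigma')=0 .
\label{sym}
\end{equation}
Letting $y\to\infty$ we find $\mathop{\rm Re}\sigma'=0$, so $\sigma$ is affine.

By analyticity (\ref{sym}) holds on the whole complement of the segments. Near an interior point of $\Gamma_j$,
$$u_z=-\frac1{2(z-z_j)}+O(|z-z_j|^{-1/2}),$$
so $\sigma(z_j)=0$. An affine function with two zeros vanishes identically. Hence $Y=0$, a contradiction.
\end{prf}

\begin{rmks}

\noindent 1. The solitons have the axial symmetry $\xi$, but it rotates $\omega_2$ and $\omega_3$ and so acts nontrivially on the Killing spinors. They have no second axial symmetry commuting with it, because a 2-torus of isometries of the base would contain a triholomorphic circle. The hypothesis in \cite{KL} that the symmetry commutes with the supersymmetry therefore cannot be removed.

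\noindent 2. Each of the $n$ constituents is close to a Gibbons--Hawking soliton with its own triholomorphic circle. These circles are asymptotically rotations about different points of $\R^4$, and none of them survives. What survives is the rotation fixing the plane through all the constituents, which in Higgs bundle terms multiplies $\Phi$ by a unit complex number. Our method depends on this symmetry, and we do not know whether there are solitons with no axial symmetry at all.
\end{rmks}

\end{document}
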